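\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{twr}{Theorem}
\newtheorem{lem}[twr]{Lemma}

\begin{document}

\title[A short proof on the extremal Banach-Mazur distance]{Extremal Banach-Mazur and Gr\"unbaum distances on the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Kobos: a planar convex body at Banach-Mazur distance $2$ from a symmetric convex body is a triangle. The argument also shows that if the Gr\"unbaum distance between two arbitrary planar convex bodies is $2$, then one of them is a triangle.
\end{abstract}

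\maketitle

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\mathbb{R}^n$ that has interior points. It is \emph{symmetric} if it is invariant under the reflection in some point. The boundary and the interior of $K$ are written as $\partial K$ and $\inte K$. The \emph{Banach-Mazur distance} of convex bodies $K, L \subset \mathbb{R}^n$ is
$$d(K, L) = \inf \{ r>0 \ : \ T(K) \subset L \subset H(T(K)) \},$$
where $T$ runs over invertible affine maps and $H$ over homotheties with ratio $r$. If the ratio $-r$ is allowed too, we obtain the \emph{Gr\"unbaum distance} $d_G(K, L)$. The two distances agree when one of the bodies is symmetric.

Gordon, Litvak, Meyer and Pajor \cite{gordon} proved that $d_G(K, L) \leq n$ for all $K$ and $L$, as conjectured by Gr\"unbaum \cite{grunbaum}. Equality holds for a simplex paired with any symmetric body. Jim\'enez and Nasz\'odi \cite{jimenez} conjectured that equality always forces one of the bodies to be a simplex, and verified this when one of the bodies is smooth or strictly convex. For the Euclidean ball it had been shown by Leichtweiss \cite{leichtweiss} and by Palmon \cite{palmon}. In the plane, Kobos obtained the following result.

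\begin{twr}[Kobos \cite{kobos}]
\label{main}
If $K, L \subset \mathbb{R}^2$ are convex bodies, $L$ is symmetric and $d(K, L)=2$, then $K$ is a triangle.
\end{twr}

The proof in \cite{kobos}, which is the only one known to us, starts from the John decomposition of \cite{gordon} and the equality conditions of \cite{jimenez}. It sorts the contact points in the chain $K \subset L \subset -2K$ into six cases, some with subcases. These are handled by perturbations that have to respect both inclusions, and by two theorems of Lassak, on quadrilaterals and on the parallelogram.

Our purpose is to give a simpler proof. It uses none of these results, and quotes only Carath\'eodory's theorem and Farkas' lemma. Symmetry plays no role in it, so we obtain a stronger statement at no extra cost.

\begin{twr}
\label{general}
Suppose that neither of the convex bodies $K, L \subset \mathbb{R}^2$ is a triangle. Then there are an invertible affine map $T$, a vector $v$ and a number $1<r<2$ such that
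$$T(K) \subset L \subset v - rT(K).$$
In particular, $d_G(K, L)<2$.
\end{twr}

This is the whole planar case of the conjecture of Jim\'enez and Nasz\'odi. Kobos \cite{kobos} treated all but one of his configurations without assuming symmetry and left the last one open. We are not aware of a later solution; see \cite{grundbacher} for a recent account of the conjecture.

Section \ref{maps} introduces a class of affine maps that controls the outer inclusion. Section \ref{proof} contains the proofs of both theorems, and Section \ref{concluding} comments on higher dimensions.

\section{Nuclear maps between convex bodies}
\label{maps}

Fix convex bodies $K, L \subset \mathbb{R}^2$. The determinant and the trace of an affine map are those of its linear part. Let $\mathcal{A}$ be the set of all affine maps $T: \mathbb{R}^2 \to \mathbb{R}^2$, invertible or not, with $T(K) \subset L$. This set is convex and compact, and it contains invertible maps. We call a map $N$ \emph{nuclear} if
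\begin{equation}
\label{nuclear}
N(x) = \sum_{i=1}^{m} g_i(x) y_i \qquad (x \in \mathbb{R}^2)
\end{equation}
for some points $y_1, \ldots, y_m \in L$ and affine functions $g_1, \ldots, g_m: \mathbb{R}^2 \to \mathbb{R}$ that are non-negative on $K$ and have sum identically $1$. The set of nuclear maps is denoted by $\mathcal{N}$. If $K$ is replaced by $T(K)$, with $T$ affine and invertible, then $\mathcal{A}$ and $\mathcal{N}$ are replaced by $\mathcal{A}T^{-1}$ and $\mathcal{N}T^{-1}$.

Maps of the form (\ref{nuclear}) are known in mathematical physics as measure-and-prepare, or entanglement-breaking, channels (see \cite{jencova}). One such map, from $L$ to $K$, is implicit in the proof of the bound $d_G(K, L) \leq n$ in \cite{gordon}.

\begin{lem}
\label{compact}
The set $\mathcal{N}$ is a convex and compact subset of $\mathcal{A}$.
\end{lem}

\begin{proof}
For $x \in K$ the sum in (\ref{nuclear}) is a convex combination of points of $L$, so $\mathcal{N} \subset \mathcal{A}$. A convex combination of two such sums has the same form, so $\mathcal{N}$ is convex. The pair $(N, 1)$ is the sum of the pairs $(g_iy_i, g_i)$, which lie in a vector space of dimension $6+3$. By Carath\'eodory's theorem for cones, it is a non-negative combination of at most nine of them. Absorbing the coefficients into the $g_i$ and allowing zero terms, we can always take $m=9$. Since $y_i \in L$ and $0 \leq g_i \leq 1$ on $K$, compactness follows.
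\end{proof}

The next lemma restates the standard dual criterion for containment in a homothet (compare \cite{brandenberg} and \cite[Lemma 11]{jimenez}). We include its proof.

\begin{lem}
\label{cover}
Let $T$ be an invertible affine map and let $r>0$. If $\tr(NT^{-1}) \leq r$ for every $N \in \mathcal{N}$, then $L \subset v - rT(K)$ for some $v \in \mathbb{R}^2$.
\end{lem}

\begin{proof}
Replacing $K$ by $T(K)$, we may assume that $T$ is the identity. Let $h(w) = \max_{x \in K} \langle x, w \rangle$. The required inclusion $v - L \subset rK$ says that
$$\langle v, w \rangle \leq r h(w) + \langle y, w \rangle \quad \text{for all } w \in \mathbb{R}^2, \ y \in L.$$
Suppose that no $v$ satisfies this system. Four of the inequalities already confine $v$ to a compact set, so some finite subsystem, given by pairs $(w_i, y_i)$, has no solution. By Farkas' lemma, a non-negative combination of its inequalities reads $0 \leq c$ with $c<0$. Absorbing the coefficients into the $w_i$, we get
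$$\sum_i w_i = 0 \quad \text{and} \quad r \sum_i h(w_i) + \sum_i \langle y_i, w_i \rangle < 0.$$
The functions $g_i(x) = h(w_i) - \langle x, w_i \rangle$ are non-negative on $K$ and their sum is the constant $\sum_i h(w_i)$. This constant is positive, because some $w_i$ is non-zero and then $g_i>0$ on $\inte K$. We rescale all the $w_i$ to make it equal to $1$. Then $N = \sum_i g_iy_i$ is nuclear and $\tr N = -\sum_i \langle y_i, w_i \rangle > r$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}
\label{proof}

Let us first explain the idea. If $T$ maximizes $|\det|$ on $\mathcal{A}$, then differentiation towards $N \in \mathcal{N}$ gives $\tr(NT^{-1}) \leq 2$, so Lemma \ref{cover} applies with $r=2$. This is the variational argument of John \cite{john}, Lewis \cite{lewis} and Gordon, Litvak, Meyer and Pajor \cite{gordon}. To make the inequality strict, we subtract from $|\det T|$ a small multiple of the distance from $T$ to $\mathcal{N}$. This works if the maximizer stays outside $\mathcal{N}$, which is ensured by the following lemma. Note that it involves only one inclusion.

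\begin{lem}
\label{gap}
If neither $K$ nor $L$ is a triangle, then
$$\max_{N \in \mathcal{N}} |\det N| < \max_{T \in \mathcal{A}} |\det T|.$$
\end{lem}

\begin{proof}
Suppose that a nuclear map maximizes $|\det|$ on $\mathcal{A}$. It is invertible, and after replacing $K$ by its image we may assume that it is the identity. Thus
\begin{equation}
\label{maximal}
\text{no affine map } S \text{ with } |\det S|>1 \text{ sends } K \text{ into } L,
\end{equation}
and there is a representation
\begin{equation}
\label{identity}
x = \sum_{i=1}^{m} g_i(x) y_i \qquad (x \in \mathbb{R}^2)
\end{equation}
as in (\ref{nuclear}). Choose one with the least $m$ and put
$$P = \{x \ : \ g_1(x) \geq 0, \ldots, g_m(x) \geq 0\}, \qquad Q = \conv \{y_1, \ldots, y_m\}.$$
By (\ref{identity}) we have $K \subset P \subset Q \subset L$, so $P$ and $Q$ are convex polygons.

Both of them are $m$-gons. Indeed, if some $y_k$ were a convex combination $\sum_{i \neq k} \lambda_i y_i$, we could drop the $k$-th term and replace each other $g_i$ by $g_i + \lambda_i g_k$. So the $y_i$ are distinct vertices of $Q$. Similarly, if $g_k = \sum_{i \neq k} \lambda_i g_i$ with $\lambda_i \geq 0$, we could drop the $k$-th term and replace each other pair $g_i, y_i$ by
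$$(1+\lambda_i) g_i, \quad \frac{y_i + \lambda_i y_k}{1+\lambda_i}.$$
By Farkas' lemma, an affine function that is non-negative on a convex polygon is a non-negative combination of the functions defining its sides. Hence no $g_k$ is redundant in the definition of $P$, and the equations $g_i=0$ define $m$ distinct sides of $P$.

\textbf{Case (1)}: $m=3$. By (\ref{identity}), the $g_i$ are the barycentric coordinates of the triangle $Q$, so $P=Q$. Since $K \neq Q$, some vertex $p$ of $Q$ is not in $K$. Since $L \neq Q$, the line of some side $E$ of $Q$ has points of $L$ strictly on both sides, and so the relative interior of $E$ lies in $\inte L$. An affine map permuting the vertices of $Q$ preserves area, so applying it to $K$ preserves both (\ref{maximal}) and the inclusion $K \subset Q$. We may therefore assume that $p$ is an endpoint of $E$.

Take affine coordinates in which $Q$ has the vertices $(0, 0)$, $(0, 1)$ and $p=(1, 0)$, and $E$ joins the last two. For some $0<s<1$, the body $K$ lies in the trapezoid with the vertices
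$$(0, 0), \quad (0, 1), \quad (s, 0), \quad (s, 1-s).$$
For small $t>0$, the map $(x_1, x_2) \mapsto ((1+t)x_1, x_2)$ fixes the first two of these points, keeps the third in $Q$ and keeps the fourth in $\inte L$. This contradicts (\ref{maximal}).

\textbf{Case (2)}: $m \geq 4$. At least three vertices of $P$ lie on $\partial Q$. Otherwise all such vertices would lie on one line, and a slight stretch fixing this line pointwise would keep $P$ inside $Q$, contrary to (\ref{maximal}). By (\ref{identity}), each vertex of $P$ is a convex combination, with positive coefficients, of exactly $m-2$ vertices of $Q$. For $m \geq 5$ such a point is interior to $Q$. Hence $m=4$.

Number the sides of $P$ consecutively, with indices modulo $4$, and let $u_i$ be the vertex at which $g_{i+2}=g_{i+3}=0$. Then $u_i$ lies in the open segment $(y_i, y_{i+1})$. At least three of these four segments meet $\partial Q$ and so are not diagonals. Therefore $y_1, y_2, y_3, y_4$ are consecutive vertices of $Q$. We orient the plane so that they, and hence also the $u_i$, run counterclockwise.

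We now slide the points $u_i$ along the sides of $Q$. The diagonals of a convex quadrilateral cross, so
$$a_1u_1 + a_3u_3 = a_2u_2 + a_4u_4, \qquad b_1y_1 + b_3y_3 = b_2y_2 + b_4y_4$$
for some positive $a_i, b_i$ with $a_1+a_3=a_2+a_4=b_1+b_3=b_2+b_4=1$. The vectors $e_i = \frac{b_ib_{i+1}}{a_i}(y_{i+1}-y_i)$ satisfy
\begin{multline*}
a_1e_1 + a_3e_3 - a_2e_2 - a_4e_4 \\
= (b_1+b_3)(b_2y_2 + b_4y_4) - (b_2+b_4)(b_1y_1 + b_3y_3) = 0.
\end{multline*}
Thus, for every real $t$, the affine map $S_t$ defined by $S_t(u_i) = u_i + te_i$ for $i=1, 2, 3$ satisfies this equality for $i=4$ as well. For small $|t|$ we have $S_t(P) \subset Q$, so by (\ref{maximal}) the function $\det S_t$ has a local maximum at $t=0$. However, the shoelace formula gives
$$2 \area(P) \det S_t = \sum_{i=1}^{4} \det(u_i + te_i, \, u_{i+1} + te_{i+1}).$$
This is a quadratic polynomial in $t$. Its leading coefficient $\sum_i \det(e_i, e_{i+1})$ is positive, because the $e_i$ point counterclockwise along consecutive sides of $Q$. Such a polynomial has no local maximum, a contradiction.
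\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix a norm on the space of affine maps, and let $\delta(T)$ be the distance from $T$ to $\mathcal{N}$. By Lemma \ref{gap}, we can choose $\varepsilon>0$ so small that the maximum of
$$F(T) = |\det T| - \varepsilon \delta(T)$$
on $\mathcal{A}$ exceeds $\max_{N \in \mathcal{N}} |\det N|$. Let $T \in \mathcal{A}$ be a maximizer of $F$. As $|\det T| \geq F(T)$, the map $T$ is invertible and is not nuclear. Hence $\delta(T)>0$.

Let $N \in \mathcal{N}$ and put $T_t = (1-t)T + tN$ for $0 \leq t \leq 1$. Since $\mathcal{A}$ and $\mathcal{N}$ are convex, we have $T_t \in \mathcal{A}$ and $\delta(T_t) \leq (1-t)\delta(T)$. So the inequality $F(T_t) \leq F(T)$ gives
$$|\det T_t| \leq |\det T| - t \varepsilon \delta(T).$$
On the other hand, $\det T_t = \big(1 + t(\tr(NT^{-1}) - 2) + O(t^2)\big) \det T$. Comparing the first-order terms as $t \to 0^{+}$, we obtain
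$$\tr(NT^{-1}) \leq 2 - \frac{\varepsilon \delta(T)}{|\det T|}.$$
The right-hand side is less than $2$ and does not depend on $N$. Lemma \ref{cover} therefore applies with some $1<r<2$ and yields $T(K) \subset L \subset v - rT(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $L=-L$. A symmetric body is not a triangle. If $K$ were not a triangle either, Theorem \ref{general} would give
$$T(K) \subset L = -L \subset rT(K) - v$$
with $1<r<2$. Since $x \mapsto rx-v$ is a homothety with ratio $r$, we would have $d(K, L) \leq r<2$.
\end{proof}

\section{Concluding remarks}
\label{concluding}

The geometry of the plane was used only in Lemma \ref{gap}. The rest of the argument holds in $\mathbb{R}^n$, with $n$ in place of $2$ and $(n+1)^2$ in place of $9$. It shows that if $d_G(K, L)=n$, then some affine image of $K$ of maximal volume in $L$ is the image of $K$ under a nuclear map. We do not know whether this necessary condition can be used to prove the conjecture of Jim\'enez and Nasz\'odi for $n \geq 3$.

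Lemma \ref{gap} implies that $\mathcal{N} \neq \mathcal{A}$ unless one of the two planar bodies is a triangle. The analogous fact for positive maps between convex cones was proved by Aubrun, Lami and Palazuelos \cite{alp} for three-dimensional cones, and by the same authors with Pl\'avala \cite{alpp} in every dimension. We did not use these results, but their methods may be relevant to the higher-dimensional problem.

\begin{thebibliography}{99}

\bibitem{alp} G. Aubrun, L. Lami, C. Palazuelos, \emph{Universal entangleability of non-classical theories}, arXiv:1910.04745.

\bibitem{alpp} G. Aubrun, L. Lami, C. Palazuelos, M. Pl\'avala, \emph{Entangleability of cones}, Geom. Funct. Anal. \textbf{31} (2021), 181--205.

\bibitem{brandenberg} R. Brandenberg, S. K\"onig, \emph{No dimension-independent core-sets for containment under homothetics}, Discrete Comput. Geom. \textbf{49} (2013), 3--21.

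\bibitem{gordon} Y. Gordon, A. E. Litvak, M. Meyer, A. Pajor, \emph{John's decomposition in the general case and applications}, J. Differential Geom. \textbf{68} (2004), 99--119.

\bibitem{grunbaum} B. Gr\"unbaum, \emph{Measures of symmetry for convex sets}, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 233--270.

\bibitem{grundbacher} F. Grundbacher, T. Kobos, \emph{John-type decompositions for affinely-optimal positions of convex bodies}, arXiv:2602.14847.

\bibitem{jencova} A. Jen\v{c}ov\'a, \emph{Incompatible measurements in a class of general probabilistic theories}, arXiv:1705.08008.

\bibitem{jimenez} C. H. Jim\'enez, M. Nasz\'odi, \emph{On the extremal distance between two convex bodies}, Israel J. Math. \textbf{183} (2011), 103--115.

\bibitem{john} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, 1948, 187--204.

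\bibitem{kobos} T. Kobos, \emph{Extremal Banach-Mazur distance between a symmetric convex body and an arbitrary convex body on the plane}, arXiv:1711.01787.

\bibitem{leichtweiss} K. Leichtweiss, \emph{\"Uber die affine Exzentrizit\"at konvexer K\"orper}, Arch. Math. \textbf{10} (1959), 187--199.

\bibitem{lewis} D. R. Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika \textbf{26} (1979), 18--29.

\bibitem{palmon} O. Palmon, \emph{The only convex body with extremal distance from the ball is the simplex}, Israel J. Math. \textbf{80} (1992), 337--349.

\end{thebibliography}

\end{document}
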